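\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\def\k{\Bbbk}
\def\Hom{\operatorname{Hom}}
\def\sHom{\operatorname{\underline{Hom}}}
\def\sEnd{\operatorname{\underline{End}}}
\def\Ker{\operatorname{Ker}}
\def\Cok{\operatorname{Coker}}
\def\Tor{\operatorname{Tor}}
\def\mod{\operatorname{mod}}
\def\calS{{\mathcal S}}
\def\calE{{\mathcal E}}
\def\bbF{{\mathbb F}}
\def\bbQ{{\mathbb Q}}
\def\bbZ{{\mathbb Z}}
\def\al{\alpha}
\def\be{\beta}
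\def\si{\sigma}
\def\ph{\phi}
\def\ps{\psi}

\begin{document}
\title[Finite weakly simple-minded systems]{Finite weakly simple-minded systems
that are not simple-minded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koenig and Liu asked whether a weakly simple-minded system in the stable category of
an artin algebra is always simple-minded. The known counterexamples are infinite
systems. We show that the answer is negative also for finite systems, already for a
single module of dimension $2$ over a local algebra of dimension $7$. More generally,
to each nonzero finitely presented algebra $L$ we attach a module over a local algebra
with radical cube zero. It never forms a simple-minded system, and it forms a weakly
simple-minded system exactly when $L$ has no nonzero finite-dimensional module.
It follows that the weak generating condition is undecidable. We also construct a
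quasi-Frobenius ring having a weakly simple-minded system of four modules that is not
simple-minded. The case of self-injective artin algebras, which is the subject of a
conjecture of Zhang, is not settled here.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper $\k$ is an arbitrary field, and modules are left modules.
For a left and right artinian ring $A$ we denote by $J$ its Jacobson radical and by
$\mod A$ the category of finitely generated $A$-modules. For $A$-modules $X$ and $Y$,
not necessarily finitely generated, $\sHom_A(X,Y)$ is the quotient of $\Hom_A(X,Y)$ by
the homomorphisms that factor through a projective module.

\subsection*{Simple-minded systems}
Koenig and Liu \cite{KL} introduced simple-minded systems to describe the images of
the non-projective simple modules under stable equivalences. Their motivation was the
conjecture of Auslander and Reiten that stably equivalent artin algebras have the same
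number of such modules. A simple-minded system is a family $\calS$ of modules that is
orthogonal in the stable category and generates it by extensions. They also
considered {\em weakly} simple-minded systems, for which generation is replaced by the
following condition:
\begin{quote}
for each indecomposable non-projective $X\in\mod A$ there is an $S\in\calS$ with
$\sHom_A(X,S)\ne0$.
\end{quote}
Every simple-minded system is weakly simple-minded. Koenig and Liu proved the converse
for representation-finite algebras, and asked whether it holds in general
\cite[section 5]{KL}.

\subsection*{Finite systems}
Zhang found infinite weakly simple-minded systems over a $2$-domestic Brauer graph
algebra that are not simple-minded. This left the question for finite systems. Zhang
conjectured a positive answer for self-injective algebras and proved it for domestic
Brauer graph algebras (see Chen and Xing \cite[section 4]{CX} for an account of these
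results). Recently the conjecture was proved for all split self-injective biserial
algebras in \cite{Bis}. As far as we know, no finite counterexample has been given over
any artin algebra. Our first result supplies such examples over every field
(Theorem \ref{main} and Proposition \ref{universal}).

\begin{thmA}
Let $L$ be a nonzero finitely presented $\k$-algebra. Then there are a
finite-dimensional local $\k$-algebra $A$ with $J^3=0$ and a $2$-dimensional $A$-module
$S$ with $\sEnd_A(S)=\k$ such that
\begin{enumerate}
\item $\{S\}$ is not a simple-minded system; and
\item $\{S\}$ is a weakly simple-minded system if and only if $L$ has no nonzero
finite-dimensional module.
\end{enumerate}
\end{thmA}

The proof translates the vanishing of $\sHom_A(X,S)$ into a system of bilinear
equations for operators on the top of $X$. The weak generating condition says that this
system has no nonzero finite-dimensional solution, whereas generation excludes
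nonzero solutions of every dimension. For an explicit example we take a part of the
relations used by Leavitt \cite{Le} to construct rings without invariant basis number
(Example \ref{seven}).

\subsection*{Self-injective rings}
The algebra in Example \ref{seven} is not self-injective. Our second result shows that
self-injectivity does not suffice either, if the ring is only assumed to be artinian
(Theorem \ref{qf}).

\begin{thmB}
There is a quasi-Frobenius ring with two simple modules and with radical cube zero
that has a weakly simple-minded system of four modules which is not simple-minded.
\end{thmB}

Here we twist a $2$-domestic Brauer graph algebra by the Frobenius automorphism of an
algebraically closed field. The twist collapses each one-parameter family of band
modules of length two to a single isomorphism class. This phenomenon is familiar from
the simple noetherian domains constructed by Cozzens \cite{Co}.

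The ring in Theorem B is not finitely generated over its center. Thus we neither prove
nor disprove Zhang's conjecture for self-injective artin algebras. The two theorems
show that it becomes false if self-injectivity is dropped, and also if artin algebras
are replaced by artinian rings.

\subsection*{Contents}
Section 1 recalls the definitions and gives two ways to see that a system does not
generate. In section 2, we attach a local algebra to a system of bilinear equations.
Section 3 contains the proof of Theorem A, and section 4 that of Theorem B.
In section 5, we give explicit examples and prove the undecidability statement.

\section{Simple-minded systems}

In this section $A$ is a left and right artinian ring, and $\calS$ is a set of nonzero
modules in $\mod A$ without nonzero projective summands.

\begin{dfn}[Koenig--Liu \cite{KL}]
(1) $\calS$ is called {\em orthogonal} if $\sEnd_A(S)$ is a division ring for each
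$S\in\calS$, and $\sHom_A(S,S')=0$ for all distinct $S,S'\in\calS$.

(2) An orthogonal set $\calS$ is called a {\em weakly simple-minded system} if for each
indecomposable non-projective $X\in\mod A$ we have $\sHom_A(X,S)\ne0$ for some
$S\in\calS$.

(3) Let $\langle\calS\rangle_1$ be the additive closure of $\calS$. For $n>1$ let
$\langle\calS\rangle_n$ be the additive closure of the indecomposable modules $Y$ that
occur in an exact sequence
$$0\to Y'\to Y\oplus P\to Y''\to0$$
with $Y'\in\langle\calS\rangle_{n-1}$, $Y''\in\langle\calS\rangle_1$ and $P$
projective. An orthogonal set $\calS$ is called a {\em simple-minded system} if each
indecomposable non-projective module in $\mod A$ lies in some $\langle\calS\rangle_n$.
\end{dfn}

\begin{ntn}
We denote by $\calE(\calS)$ the smallest full subcategory of $\mod A$ that contains
$\calS$ and the projective modules, and is closed under extensions and direct summands.
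\end{ntn}

\begin{rmk}\label{basic}
(1) We have $\langle\calS\rangle_n\subseteq\calE(\calS)$ for all $n$. Hence
$\calE(\calS)=\mod A$ if $\calS$ is a simple-minded system. In our examples even this
weaker condition fails.

(2) Let $\pi\colon P\to Y$ be an epimorphism with $P$ projective. Then a homomorphism
$X\to Y$ factors through a projective module if and only if it factors through $\pi$.
\end{rmk}

\begin{lem}\label{large}
Let $X$ be an $A$-module, not necessarily finitely generated, such that
$\sHom_A(X,S)=0$ for all $S\in\calS$. Then $\sHom_A(X,Y)=0$ for all
$Y\in\calE(\calS)$.
\end{lem}

\begin{proof}
The class of modules $Y$ with $\sHom_A(X,Y)=0$ contains the projective modules and is
closed under direct summands. Let $0\to Y'\to Y\xrightarrow{q}Y''\to0$ be exact with
$Y'$ and $Y''$ in this class, and let $f\colon X\to Y$ be a homomorphism. Then $qf=hg$
for some $g\colon X\to P$ and $h\colon P\to Y''$ with $P$ projective. Choose
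$h'\colon P\to Y$ with $qh'=h$. The image of $f-h'g$ lies in $Y'$, so $f-h'g$ factors
through a projective module. Therefore $f$ does too.
\end{proof}

For $M\in\mod A$ let $t_n(M)$ be the length of the left $A$-module $\Tor_n^A(A/J,M)$.
This is the length of the top of the $n$-th syzygy $\Omega^nM$.

\begin{lem}\label{bounded}
If the sequence $(t_n(S))_{n\ge0}$ is bounded for each $S\in\calS$, then
$(t_n(Y))_{n\ge0}$ is bounded for each $Y\in\calE(\calS)$.
\end{lem}

\begin{proof}
The function $t_n$ is additive on direct sums and subadditive on short exact
sequences, and for $n>0$ it vanishes on projective modules.
\end{proof}

\section{Bilinear equations and local algebras}

\begin{dfn}\label{datum}
A {\em bilinear datum} consists of an integer $n\ge1$, a finite-dimensional
$\k$-vector space $W$, and a family $w=(w_{ij})_{0\le i,j\le n}$ that spans $W$ and
satisfies
\begin{equation}\label{zero}
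w_{0j}=0\qquad(1\le j\le n).
\end{equation}
We attach the following objects to it.

(1) Let $V$ be a vector space with a basis $v_0,\dots,v_n$. Then
$A(w):=\k\oplus V\oplus W$ is the graded algebra with $V$ in degree $1$, $W$ in degree
$2$, and
$$v_jv_i:=w_{ij}\qquad(0\le i,j\le n).$$
All products of degree at least $3$ are zero. This is a local algebra with
$J=V\oplus W$, $J^2=W$ and $J^3=0$. We put $x:=v_0$.

(2) We set $S(w):=A(w)/(\k v_1+\dots+\k v_n+W)$. This module has the basis $s,xs$,
where $s$ is the class of $1$. The canonical map $\pi\colon A(w)\to S(w)$ is a
projective cover.

(3) $L(w)$ is the $\k$-algebra with generators $a_1,\dots,a_n,b_1,\dots,b_n$ and
relations
$$\sum_{i,j=0}^n c(w_{ij})\,a_ib_j=0\qquad(c\in W^*),$$
where $a_0:=1$ and $b_0:=1$.
\end{dfn}

Thus an $L(w)$-module is a vector space $T$ with endomorphisms $a_i,b_i$
($0\le i\le n$) such that $a_0=b_0=1$ and
\begin{equation}\label{eq}
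\sum_{i,j=0}^n w_{ij}\otimes a_ib_jt=0\quad\text{in }W\otimes T
\qquad\text{for all }t\in T.
\end{equation}

\begin{lem}\label{brick}
The module $S(w)$ is indecomposable and non-projective, and
$\sEnd_{A(w)}(S(w))=\k$.
\end{lem}

\begin{proof}
The first assertion holds because $S(w)$ is a nonzero proper quotient of the local
algebra $A(w)$. The endomorphism algebra of $S(w)$ has a basis consisting of the
identity and the map $\varepsilon$ with $\varepsilon(s)=xs$. We have $Wx=0$, and
$v_jx=w_{0j}=0$ for $j\ge1$ by \eqref{zero}. Hence there is a homomorphism
$h\colon S(w)\to A(w)$ with $h(s)=x$, and $\varepsilon=\pi h$. The identity does not
factor through a projective module, since $S(w)$ is not projective.
\end{proof}

The condition \eqref{zero} puts no restriction on the algebra $L(w)$.

\begin{prp}\label{universal}
Each finitely presented $\k$-algebra $L$ is isomorphic to $L(w)$ for some bilinear
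datum $w$.
\end{prp}

\begin{proof}
Start with a finite presentation of $L$. Add a generator $u_1$ equal to $1$, and a
generator for each subword of length at least two of a monomial in the relations. Each
generator of the second kind is defined by a relation $u_l=u_iu_j$, and the original
relations become linear. Multiplying linear terms by $u_1$, we obtain a presentation
with generators $u_1,\dots,u_n$ and relations
$$u_1=1,\qquad\sum_{i,j=1}^n c^{(r)}_{ij}u_iu_j=0\quad(1\le r\le m).$$
Now consider the formal expressions
$$a_1b_0-a_0b_0,\qquad a_1b_j-a_jb_0\ \ (1\le j\le n),\qquad
\sum_{i,j=1}^n c^{(r)}_{ij}a_ib_j\ \ (1\le r\le m).$$
Let $C$ be the span of their coefficient matrices $(c_{ij})_{0\le i,j\le n}$. Set
$W:=C^*$, and define $w_{ij}\in W$ by $w_{ij}(c):=c_{ij}$. These elements span $W$.
They satisfy \eqref{zero} because no term $a_0b_j$ with $j\ge1$ occurs above. The
relations of $L(w)$ say that $a_1=1$, that $b_j=a_j$ for all $j$, and that the $a_i$
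satisfy the quadratic relations of $L$. Hence $L(w)\cong L$.
\end{proof}

\section{Modules without stable homomorphisms to $S$}

In this section we fix a bilinear datum $w$, and set $A:=A(w)$, $S:=S(w)$ and
$L:=L(w)$. The simple $A$-module is denoted by $\k$.

\begin{prp}\label{to-L}
Let $X\in\mod A$ be indecomposable and non-projective, and assume that
$\sHom_A(X,S)=0$. Then $T:=X/JX$ has a structure of an $L$-module.
\end{prp}

\begin{proof}
No homomorphism $X\to A$ is surjective, so each of them has its image in $J$. By
assumption every homomorphism $X\to S$ factors through $\pi$. Therefore
\begin{equation}\label{socle}
\text{every homomorphism $X\to S$ has its image in $\k xs$.}
\end{equation}
Multiplication by $v_j$ induces a linear map $T\to JX/J^2X$, which we again denote by
$v_j$.

\begin{clm}
There are endomorphisms $b_0=1,b_1,\dots,b_n$ of $T$ such that
$\sum_{j=0}^n v_jb_jt=0$ in $JX/J^2X$ for all $t\in T$.
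\end{clm}

Indeed, put $N:=v_1X+\dots+v_nX+J^2X$, which is a submodule of $X$. Let
$\ps\colon X\to\k$ be a linear form vanishing on $N$, and define
$$g\colon X\to S,\qquad g(m):=\ps(xm)\,s+\ps(m)\,xs.$$
Then $g(N)=0$, and $g(xm)=\ps(xm)\,xs=xg(m)$ for all $m\in X$. Since
$v_1,\dots,v_n$ and $W$ annihilate $S$, the map $g$ is $A$-linear. By \eqref{socle} we
have $\ps(xX)=0$. As $\ps$ was arbitrary, $xX\subseteq N$. This means that the image
of $v_0\colon T\to JX/J^2X$ is contained in that of
$(v_1,\dots,v_n)\colon T^n\to JX/J^2X$. A linear lift of $-v_0$ to $T^n$ gives
$b_1,\dots,b_n$.

\begin{clm}
There are endomorphisms $a_0=1,a_1,\dots,a_n$ of $T$ and an $A$-linear map
$h\colon X\to J\otimes T$ such that
$$h(m)\equiv\sum_{i=0}^n v_i\otimes a_i\bar m\pmod{W\otimes T}$$
for all $m\in X$, where $\bar m$ is the class of $m$ in $T$.
\end{clm}

Here $A$ acts on the first tensor factor. Indeed, the map $X\to S\otimes T$ given by
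$m\mapsto xs\otimes\bar m$ is $A$-linear, and $S\otimes T$ is a finite direct sum of
copies of $S$. Hence this map equals $(\pi\otimes1)h$ for some $A$-linear
$h\colon X\to A\otimes T$. The image of $h$ lies in $J\otimes T$, and so
$h(JX)\subseteq W\otimes T$. Thus $h$ induces a linear map $T\to V\otimes T$, which we
write as $t\mapsto\sum_i v_i\otimes a_it$. Applying $\pi\otimes1$ we find that $a_0=1$.

Finally, since $J^3=0$, the map $h$ vanishes on $J^2X$ and induces a linear map
$JX/J^2X\to W\otimes T$. By Claim 2 it sends $v_jt$ to
$$\sum_{i=0}^n v_jv_i\otimes a_it=\sum_{i=0}^n w_{ij}\otimes a_it.$$
Applying this map to the equality in Claim 1 gives \eqref{eq}.
\end{proof}

In the other direction there is no need to assume finite dimension.

\begin{prp}\label{from-L}
Let $T$ be a nonzero $L$-module. Then there is an $A$-module $X$ with
$$\sHom_A(X,S)=0\quad\text{and}\quad\sHom_A(X,\k)\ne0.$$
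If $T$ is finite-dimensional, then $X$ can be taken to be finite-dimensional.
\end{prp}

\begin{proof}
Set
$$U:=(V\otimes T)\Big/\Big\{\sum_{j=0}^n v_j\otimes b_jt\ \Big|\ t\in T\Big\},
\qquad X:=T\oplus U.$$
For $v\in V$ and $t\in T$ let $vt$ be the class of $v\otimes t$ in $U$, and put $VU=0$
and $WX=0$. This makes $X$ an $A$-module with $JX=U$.

Let $g\colon X\to S$ be a homomorphism. For $t\in T$ write $g(t)=\chi(t)s+\ph(t)xs$,
where $\chi$ and $\ph$ are linear forms on $T$. Then
$$0=g\Big(\sum_{j=0}^n v_j\,b_jt\Big)=\sum_{j=0}^n v_j\,g(b_jt)=xg(t)=\chi(t)xs.$$
Hence $\chi=0$. Define $h\colon X\to A$ by
$$h(t):=\sum_{i=0}^n\ph(a_it)\,v_i,\qquad h(vt):=v\,h(t)\qquad(t\in T,\ v\in V).$$
This is well-defined on $U$ because
$$\sum_{j=0}^n v_j\,h(b_jt)=\sum_{i,j=0}^n\ph(a_ib_jt)\,w_{ij}=0$$
by \eqref{eq}. It is $A$-linear because $h(T)\subseteq V$, $h(U)\subseteq W$ and
$J^3=0$. We have $\pi h(t)=\ph(t)xs=g(t)$ for $t\in T$, and $T$ generates $X$.
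Therefore $g=\pi h$, which shows that $\sHom_A(X,S)=0$.

The equality $\chi=0$ also shows that no homomorphism $X\to S$ is surjective. Hence no
homomorphism $X\to A$ is surjective. By Remark \ref{basic}(2) we obtain
$\sHom_A(X,\k)=\Hom_A(X,\k)\cong T^*\ne0$.
\end{proof}

\begin{thm}\label{main}
With the notation above the following hold.
\begin{enumerate}
\item If $L\ne0$, then $\k\notin\calE(\{S\})$, and so $\{S\}$ is not a simple-minded
system.
\item $\{S\}$ is a weakly simple-minded system if and only if $L$ has no nonzero
finite-dimensional module.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $X$ be the module given by Proposition \ref{from-L} for $T=L$. By Lemma
\ref{large} we have $\sHom_A(X,Y)=0$ for all $Y\in\calE(\{S\})$, whereas
$\sHom_A(X,\k)\ne0$. The last assertion follows from Remark \ref{basic}(1).

(2) The set $\{S\}$ is orthogonal by Lemma \ref{brick}. If it is not weakly
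simple-minded, then Proposition \ref{to-L} gives a nonzero finite-dimensional
$L$-module. Conversely, given such a module, Proposition \ref{from-L} gives a
non-projective $X\in\mod A$ with $\sHom_A(X,S)=0$. An indecomposable non-projective
summand of $X$ then shows that $\{S\}$ is not weakly simple-minded.
\end{proof}

Together with Lemma \ref{brick} and Proposition \ref{universal} this proves Theorem A.

\section{A quasi-Frobenius ring}

In this section $K$ is an algebraically closed field of characteristic $p>0$, and $\si$
is its Frobenius automorphism. The indices $i,j$ range over $\bbZ/2\bbZ$. We will use
the following special case of Lang's theorem \cite{La}.

\begin{thm}\label{lang}
A bijective $\si$-semilinear endomorphism of a nonzero finite-dimensional $K$-vector
space has a nonzero fixed vector.
\end{thm}

\begin{dfn}
Let $E:=K\times K=Ke_0\oplus Ke_1$. Let $\theta$ be the automorphism of $E$ that
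exchanges the two factors, and let $\si$ act on $E$ componentwise. We define $R$ to be
the ring generated by $E$ and two elements $x,y$ with relations
$$xa=\theta(a)x,\quad ya=\theta\si(a)y\quad(a\in E),\qquad xy=yx,\qquad x^2=y^2=0.$$
\end{dfn}

Since $\theta$ and $\si$ commute, $R$ is a quotient of a skew polynomial ring in two
commuting variables, and $1,x,y,xy$ is a basis of $R$ over $E$ on either side. Hence
$R$ is left and right artinian, with $J=Ex+Ey+Exy$ and $J^3=0$. Both its left socle and
its right socle are equal to $J^2=Exy$, and $xy$ commutes with each $e_i$. So each of
the modules $Re_i$ and $e_iR$ has length four and has a simple socle isomorphic to its
top. Thus $R$ is a quasi-Frobenius ring.

An $R$-module $M$ is a pair of $K$-vector spaces $M_i:=e_iM$ together with $K$-linear
maps $x\colon M_i\to M_{i+1}$ and $\si$-semilinear maps $y\colon M_i\to M_{i+1}$
satisfying $xy=yx$ and $x^2=y^2=0$.

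\begin{dfn}
We say that $M\in\mod R$ is {\em of type} $i$ if $JM=M_{i+1}$. In this case $J^2M=0$,
and $M$ is generated by $M_i$. We then define maps
$x^*,y^*\colon M_{i+1}^*\to M_i^*$ between the $K$-duals by
$$x^*\ps:=\ps\circ x,\qquad y^*\ps:=\si^{-1}\circ\ps\circ y.$$
The map $x^*$ is $K$-linear, and $y^*$ is $\si^{-1}$-semilinear.
\end{dfn}

\begin{lem}\label{type}
Each indecomposable non-projective $M\in\mod R$ is of type $0$ or of type $1$.
\end{lem}

\begin{proof}
If $J^2M\ne0$, then some homomorphism $Re_i\to M$ is nonzero on the socle. It is
injective, and it splits because $Re_i$ is an injective module. Hence $J^2M=0$. Choose
a complement $T_i$ of $(JM)_i$ in $M_i$. Then $T_i\oplus(JM)_{i+1}$ is a submodule of
type $i$, and $M$ is the direct sum of these two submodules.
\end{proof}

\begin{ntn}
For a nonzero pair $(\al,\be)\in\bbF_p^2$ we set
$$N_j(\al,\be):=Re_j/R(\be x-\al y)e_j.$$
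This module is of type $j$. It has a $K$-basis $e,e'$ with $xe=\al e'$ and
$ye=\be e'$, where $e$ is the class of $e_j$.
\end{ntn}

\begin{prp}\label{table}
Let $M\in\mod R$ be of type $i$. Then there are isomorphisms of abelian groups
\begin{align*}
\sHom_R(M,N_i(\al,\be))&=\Hom_R(M,N_i(\al,\be))\cong\Ker(\be x^*-\al y^*),\\
\sHom_R(M,N_{i+1}(\al,\be))&\cong\Cok(\be x^*+\al y^*).
\end{align*}
\end{prp}

\begin{proof}
In the following $t$ ranges over $M_i$ and $u$ over $M_{i+1}$.

A homomorphism $M\to N_i(\al,\be)$ has the form $t\mapsto\ph(t)e$, $u\mapsto\ps(u)e'$
with $\ph\in M_i^*$ and $\ps\in M_{i+1}^*$. Compatibility with $x$ and $y$ means that
$$x^*\ps=\al\ph\quad\text{and}\quad y^*\ps=\be\ph.$$
For a given $\ps$ such a $\ph$ exists if and only if $\be x^*\ps=\al y^*\ps$, and it is
then unique. Since $J^2M=0$, every homomorphism $M\to Re_i$ has its image in $Je_i$.
Hence a homomorphism that factors through a projective module has $\ph=0$, and it is
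zero because $M_i$ generates $M$. This proves the first line.

Put $j:=i+1$. A homomorphism $M\to N_j(\al,\be)$ has the form $t\mapsto\ph(t)e'$,
$u\mapsto0$, where $\ph\in M_i^*$ is arbitrary. A homomorphism $M\to Re_j$ has the form
$$t\mapsto\lambda(t)\,xe_j+\mu(t)\,ye_j,\qquad u\mapsto\ps(u)\,xye_j$$
with $\lambda,\mu\in M_i^*$ and $\ps\in M_{i+1}^*$. Compatibility with $x$ and $y$
means that $\ps(xt)=\mu(t)$ and $\ps(yt)=\si(\lambda(t))$. So $\ps$ is arbitrary,
$\mu=x^*\ps$ and $\lambda=y^*\ps$. The composite with the projective cover
$Re_j\to N_j(\al,\be)$ corresponds to
$$\ph=\al\lambda+\be\mu=(\be x^*+\al y^*)\ps.$$
The second line now follows from Remark \ref{basic}(2).
\end{proof}

\begin{thm}\label{qf}
Set $X_0:=N_0(0,1)$, $Y_1:=N_1(1,0)$ and $F_i:=N_i(1,1)$. Then
$$\calS:=\{X_0,\ Y_1,\ F_0,\ F_1\}$$
is a weakly simple-minded system, and $\calE(\calS)$ contains no simple module. In
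particular, $\calS$ is not a simple-minded system.
\end{thm}

\setcounter{clm}{0}
\begin{proof}
By Proposition \ref{table} the groups $\sHom_R(M,S)$ with $S\in\calS$ are as follows.
$$
\begin{array}{c|cccc}
 & X_0 & Y_1 & F_0 & F_1\\ \hline
M\text{ of type }0 & \Ker x^* & \Cok y^* & \Ker(x^*-y^*) & \Cok(x^*+y^*)\\
M\text{ of type }1 & \Cok x^* & \Ker y^* & \Cok(x^*+y^*) & \Ker(x^*-y^*)
\end{array}
$$

\begin{clm}
$\calS$ is orthogonal.
\end{clm}

Indeed, for $M=N_i(\al,\be)$ we identify both dual spaces with $K$ by means of $e$ and
$e'$. Then $x^*=\al$ and $y^*=\be\si^{-1}$. For $M=X_0$ the maps $y^*$ and
$x^*\pm y^*$ are bijective. For $M=Y_1$ the maps $x^*$ and $x^*\pm y^*$ are bijective.
For $M=F_i$ the maps $x^*$ and $y^*$ are bijective, and $x^*+y^*$ is surjective because
the equation $z^p+z=c$ has a solution in $K$ for every $c\in K$. Hence the table gives
$\sHom_R(S,S')=0$ for distinct $S,S'\in\calS$. By Proposition \ref{table} the stable
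endomorphism ring of each $S\in\calS$ equals its endomorphism ring. A nonzero
endomorphism of $S$ sends $e$ to a nonzero multiple of $e$, and is therefore bijective.
Thus these rings are division rings.

\begin{clm}
For each indecomposable non-projective $M\in\mod R$ there is an $S\in\calS$ with
$\sHom_R(M,S)\ne0$.
\end{clm}

Indeed, by Lemma \ref{type} the module $M$ is of some type $i$. Assume that
$\sHom_R(M,X_0)=0$ and $\sHom_R(M,Y_1)=0$. By the table one of the maps
$x^*,y^*\colon M_{i+1}^*\to M_i^*$ is injective and the other is surjective. They are
semilinear with respect to automorphisms of $K$, so $\dim M_{i+1}=\dim M_i>0$ and both
maps are bijective. By Theorem \ref{lang} the $\si$-semilinear map $(y^*)^{-1}x^*$ has
a nonzero fixed vector. This vector lies in $\Ker(x^*-y^*)$, and hence
$\sHom_R(M,F_i)\ne0$.

\begin{clm}
We have $t_n(N_j(\al,\be))=1$ for all $n\ge0$.
\end{clm}

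Indeed, the syzygy of $N_j(\al,\be)$ is $R(\be x-\al y)e_j$, which has length two.
Since $(\be x+\al y)(\be x-\al y)=0$, it is a quotient of $N_{j+1}(-\al,\be)$, and so
is isomorphic to it. The claim follows by induction on $n$.

\begin{clm}
If $Z$ is a simple $R$-module, then $t_n(Z)=n+1$ for all $n\ge0$.
\end{clm}

Indeed, since $R$ is quasi-Frobenius, each $\Omega^nZ$ is indecomposable and
non-projective. In particular it is annihilated by $J^2$. We show by induction that its
top has length $n+1$ and its radical has length $n$. This is clear for $n=0$. If it
holds for $n$, then the projective cover $P$ of $\Omega^nZ$ has length $4(n+1)$, and
$\Omega^{n+1}Z$ has length $2n+3$. The module $\Omega^{n+1}Z$ contains the socle $J^2P$
of $P$, so its socle has length $n+1$. It is indecomposable, non-simple and annihilated
by $J^2$, so its socle equals its radical. Hence its top has length $n+2$.

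By Claims 1 and 2, $\calS$ is a weakly simple-minded system. By Claims 3 and 4 and
Lemma \ref{bounded}, no simple module lies in $\calE(\calS)$.
\end{proof}

\begin{rmk}
The modules $F_i$ have the endomorphism ring $\bbF_p$, whereas $X_0$ and $Y_1$ have the
endomorphism ring $K$. The image of the center of $R$ in $R/J$ is $\bbF_p$, so $R$ is
not an artin algebra.
\end{rmk}

\section{Examples}

\subsection{An algebra of dimension seven}

\begin{exm}\label{seven}
Let $A$ be the quotient of the free algebra $\k\langle x,y,z\rangle$ by all monomials
of degree three and by the relations
$$xy=yx=xz=zx=yz=0,\qquad x^2+y^2+z^2=0.$$
It has the basis $1,x,y,z,y^2,z^2,zy$. Let $S:=A/(Ay+Az)$. Then $A=A(w)$ and $S=S(w)$
for the bilinear datum given by $v_0=x$, $v_1=y$, $v_2=z$ and $w_{ij}=v_jv_i$. The
nonzero $w_{ij}$ are
$$w_{00}=-y^2-z^2,\qquad w_{11}=y^2,\qquad w_{22}=z^2,\qquad w_{12}=zy.$$
Hence $L(w)$ is defined by the relations
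$$a_1b_1=1,\qquad a_2b_2=1,\qquad a_1b_2=0.$$
On a finite-dimensional module the first relation makes $a_1$ invertible. The third
then gives $b_2=0$, and the second shows that the module is zero.

On the other hand, let $T$ be a vector space of countably infinite dimension. Choose an
isomorphism $(b_1,b_2)\colon T\oplus T\to T$, and let $a_1,a_2$ be the components of
its inverse. This makes $T$ a nonzero $L(w)$-module. By Theorem \ref{main} the set
$\{S\}$ is a weakly simple-minded system that is not simple-minded.
\end{exm}

\subsection{Dependence on the characteristic}

\begin{exm}
Let $L=\k\langle u,v\rangle/(uv-vu-1)$ be the first Weyl algebra, and choose $w$ as in
Proposition \ref{universal}. If $\k$ has characteristic zero, then taking traces shows
that $L$ has no nonzero finite-dimensional module. If $\k$ has characteristic $p>0$,
then $L$ acts on $\k[v]/(v^p)$ with $u=d/dv$. Thus $\{S(w)\}$ is weakly simple-minded
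exactly in characteristic zero, and it is never simple-minded.
\end{exm}

\subsection{Undecidability}
Bridson and Wilton \cite{BW} proved that there is no algorithm that decides whether a
finitely presented group has a nontrivial finite quotient.

\begin{cor}
There is no algorithm which, given the structure constants of a finite-dimensional
local $\bbQ$-algebra $A$ with $J^3=0$ and of a $2$-dimensional $A$-module $S$, decides
whether $\{S\}$ is a weakly simple-minded system.
\end{cor}

\begin{proof}
Let $G$ be a group given by a finite presentation with generators $g_1,\dots,g_m$. Let
$L$ be obtained from the group algebra $\bbQ G$ by adjoining generators $u_1,\dots,u_m$
with the single relation $\sum_i(g_i-1)u_i=1$. Then $L$ is finitely presented.

If $G$ has a nontrivial finite quotient, let $T$ be a nontrivial irreducible rational
representation of that quotient. Then $\sum_i(g_i-1)T$ is a nonzero subrepresentation,
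and so equals $T$. Hence the action of $G$ on $T$ extends to an action of $L$.
Conversely, $G$ acts nontrivially on every nonzero $L$-module. If there is such a
module of finite dimension, then $G$ has a nontrivial finite quotient, because finitely
generated linear groups are residually finite (Mal'cev \cite{Ma}).

The proof of Proposition \ref{universal} computes from the presentation of $G$ a
bilinear datum $w$ with $L(w)\cong L$. By Theorem \ref{main}(2) the set $\{S(w)\}$ is
weakly simple-minded if and only if $G$ has no nontrivial finite quotient. The
assertion follows from the theorem of Bridson and Wilton.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BW}
M.~R.~Bridson and H.~Wilton, {\em The triviality problem for profinite completions},
Invent. Math. {\bf 202} (2015), 839--874.

\bibitem{CX}
P.~Chen and B.~Xing, {\em Stable equivalence of quadratic monomial algebras},
preprint (2026), arXiv:2611.05889.

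\bibitem{Co}
J.~H.~Cozzens, {\em Homological properties of the ring of differential polynomials},
Bull. Amer. Math. Soc. {\bf 76} (1970), 75--79.

\bibitem{KL}
S.~Koenig and Y.~Liu, {\em Simple-minded systems in stable module categories},
Q. J. Math. {\bf 63} (2012), 653--674.

\bibitem{La}
S.~Lang, {\em Algebraic groups over finite fields},
Amer. J. Math. {\bf 78} (1956), 555--563.

\bibitem{Le}
W.~G.~Leavitt, {\em The module type of a ring},
Trans. Amer. Math. Soc. {\bf 103} (1962), 113--130.

\bibitem{Ma}
A.~I.~Mal'cev, {\em On isomorphic matrix representations of infinite groups},
Mat. Sbornik {\bf 8} (1940), 405--422.

\bibitem{Bis}
{\em Simple-minded systems over self-injective biserial algebras},
preprint (2026), arXiv:2612.34085.

\end{thebibliography}

\end{document}
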